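# A short proof of Markov's theorem in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamada's analogue of Markov's theorem determines when two 2-dimensional braids have ambient isotopic closures in $R^4$. We give a short proof. A pigeonhole argument turns any surface into a closed braid. Up to Markov moves, the result is independent of all choices and is unchanged when a moving triangle changes sign.

## 1. Introduction

Alexander [A] showed that every oriented link in $R^3$ is isotopic to a closed braid, and Markov's theorem says when two braids close up to the same link (cf. [B; LR; Mo]). Both results have counterparts for surfaces in $R^4$. These are stated in terms of Viro's 2-dimensional braids, which are close relatives of Rudolph's braided surfaces [R]. The counterpart of Markov's theorem is due to Kamada, who announced it in [K3] and gave the details in [K4]. We recall his definitions.

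**Definition.** Fix points $z_1,z_2,\dots$ in order along a diameter of the disk $D_1^2$, and put $X_m=\{z_1,\dots,z_m\}$. A *2-dimensional braid* of degree $m$ is a compact oriented surface $B\subset D_1^2\times D_2^2$ with boundary $X_m\times\partial D_2^2$ whose projection to $D_2^2$ is an oriented $m$-fold branched covering. The covering need not be simple.

A *braid isotopy* is an isotopy of the bidisk that fixes $D_1^2\times\partial D_2^2$ and moves $B$ through 2-dimensional braids. Braids related by a fiber-preserving one are *equivalent*, and we identify them. Write $S^2=D_2^2\cup D_\infty$. The *closure* $\widehat B=B\cup(X_m\times D_\infty)$ lies in $D_1^2\times S^2$, a tubular neighborhood of the standard sphere in $R^4$.

**Theorem 1** (Viro, Kamada [K1]). *Every closed oriented surface in $R^4$ can be carried by an ambient isotopy to the closure of a 2-dimensional braid.*

To *conjugate* $B$ by a classical braid $b$, make $B$ constant over a collar of $\partial D_2^2$ and replace that part by $b\times S^1$.

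By [K2] there is exactly one braid $B^*$ of degree two with two branch points. To *stabilize* $B$, confine it to $D\times D_2^2$, where the subdisk $D$ contains $X_m$ but not $z_{m+1}$, and add the sheet $z_{m+1}\times D_2^2$. Then attach a second disk to the side of $D_2^2$. Over it place $m-1$ constant sheets and a copy of $B^*$ supported near the segment $[z_m,z_{m+1}]$.

**Theorem 2** (Kamada [K3; K4]). *The closures of 2-dimensional braids $B$ and $B'$ are ambient isotopic in $R^4$ exactly when a finite sequence of braid isotopies, conjugations, stabilizations and inverse stabilizations leads from $B$ to $B'$.*

Kamada's proof follows Birman [B]. It joins two braids by a chain of subdivided surfaces and removes, one by one, the peaks in the number of negative triangles. We keep the signs and sawteeth of these authors but never modify a chain. Instead we construct sawteeth by a pigeonhole argument, which lets them avoid one another. This reduces everything to two explicit stabilizations, one that splits a tooth and one that folds a positive triangle.

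The plan of showing that a braiding procedure is well defined, and then isotopy invariant, is taken from the classical proofs of Morton [Mo] and Lambropoulou and Rourke [LR]. Our splitting of teeth is modeled on the subdivision of arcs in [B; LR].

**Remark.** We do not address Kamada's question [K3] whether simple braids can be connected through simple braids. The proof of Theorem 1 below uses only that the codimension is two, so it also braids closed oriented $n$-manifolds in $R^{n+2}$. Kolay [Ko] did this for $n\le3$.

Everything is piecewise linear, and all surfaces are locally flat. Besides the uniqueness of $B^*$ and elementary PL topology [RS], we use one result, which does not involve braids.

**Simplex moves** ([KKM]; cf. [S, §1]). *Two ambient isotopic closed oriented surfaces in $R^4$ are related by finitely many moves of the following kind. A tetrahedron meets the surface in exactly one, two or three of its faces, and these are replaced by the remaining faces.*

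## 2. Outline of the proof

From now on a *surface* is a closed oriented surface in $R^4=R^3\times R$. Let $\ell=0\times R$ be the axis and $\pi$ the projection onto $R^3\times0$. Take $S^2$ to be the unit sphere of the maximum norm, and put $\theta(y,t)=y/\|y\|$. The fibers of $\theta$ are the *pages*. The map
$$(y,t)\mapsto\big((1/\|y\|,\ t/\|y\|),\ \theta(y,t)\big)$$
identifies $R^4\setminus\ell$ with $H\times S^2$, where the open half-plane $H$ is regarded as the interior of $D_1^2$. This map is piecewise projective, so it can be straightened to a PL map without changing the images of given compact polyhedra. We use it to place closures in $R^4$.

A *closed braid* is a surface on which $\theta$ is an oriented branched covering. A braid isotopy of closed braids is an isotopy of $H\times S^2$ through closed braids. *Markov classes* of closed braids are the classes of the equivalence relation generated by braid isotopies and by passing from $\widehat B$ to the closure of its stabilization.

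Put $[abc]=\det(\pi a,\pi b,\pi c)$. An oriented triangle $abc$ is *positive*, *negative* or *degenerate* according as $[abc]$ is positive, negative or zero. It is nondegenerate exactly when its plane is skew to $\ell$, that is, when the two span $R^4$. A surface is *generic* if it has no degenerate triangle, and it is a closed braid exactly when all its triangles are positive. For generic $F$, let $h(F)$ be the number of *negative planes*, meaning planes that contain a negative triangle of $F$.

A *linear isotopy* is a path of simplexwise linear embeddings of a fixed triangulated surface. It preserves local flatness, since the links of vertices move by isotopies.

A pyramid $v*\sigma$ over a convex polygon $\sigma\subset F$ is *free* if it meets $F$ only in $\sigma$. *Pushing* $F$ across it replaces $\sigma$ by $v*\partial\sigma$. For $\sigma=abc$ the new triangles are $abv$, $bcv$ and $cav$. A push preserves the ambient isotopy type. It is also a linear isotopy, in which the cone point slides from the interior of $\sigma$ to $v$. If $\sigma$ and the new triangles are positive, they remain so during the slide, since their determinants are affine in the cone point.

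We often use *openness*: a simplexwise linear embedding of a finite complex remains an embedding when its vertices move slightly. In particular, free pyramids stay free, and pyramids that meet only in their bases continue to do so.

A *tooth* is a free pyramid with negative base whose new triangles are all positive. Equivalently, its base is negative and $\ell$ crosses it at an interior point $q$. We write $(\sigma,q)$ for such a tooth. Pushing across it raises the degree of $\theta|F$ by one. If $\sigma$ is negative, $q\in\ell$, and $q*\sigma$ is free, we obtain a tooth $(\sigma,q)$ by placing the apex *just beyond* $q$ on the ray from an interior point of $\sigma$.

A *sawtooth* $S$ over a negative plane $P$ is a finite set of teeth whose bases tile the negative part of $F$ in $P$ and whose points $q$ are distinct. These teeth lie in distinct hyperplanes through $P$, so they meet only in their bases. Pushing across all of them gives a generic surface $F_S$ with $h(F_S)=h(F)-1$. A tooth *avoids* a set if it meets that set only within its own base.

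**Lemma 1** (Sawtooth Lemma). *A generic surface has a sawtooth over each negative plane $P$. It can be chosen to satisfy either of the following conditions.*

1. *It contains a given tooth with base in $P$.*
2. *Its teeth avoid finitely many given pyramids, each meeting $\ell$, whose bases lie in one plane skew to $\ell$.*

Theorem 1 follows: make the surface generic by a small rigid motion, apply Lemma 1 until $h=0$, and use Lemma 4 below.

**Lemma 2.** *One can assign to each generic surface $F$ a Markov class $\Phi(F)$ so that each closed braid is assigned its own class and pushing across a tooth does not change $\Phi$.*

**Lemma 3.** *Generic surfaces joined by a linear isotopy have the same value of $\Phi$.*

*Proof of Theorem 2.* Suppose $\widehat B$ and $\widehat{B'}$ are ambient isotopic, and join them by simplex moves. Each move is a linear isotopy. For one or three faces it is a push or its inverse. For two faces, slide the midpoint of their common edge to the midpoint of the opposite edge.

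A small rigid motion makes all the surfaces in this sequence generic, and changes its two ends only by braid isotopies (Lemma 5). By Lemmas 2 and 3, $\widehat B$ and $\widehat{B'}$ have the same Markov class. By Lemma 4, $B$ and $B'$ are related by the required moves.

Conversely, braid isotopies and conjugations extend to isotopies of the closures. Stabilizations are treated at the end of §4. ∎

## 3. Recognizing the moves

**Lemma 4.** *Every closed braid is braid isotopic to a closure. If $\widehat B$ and $\widehat{B'}$ are braid isotopic, then $B$ is braid isotopic to a conjugate of $B'$.*

*Proof.* For the first statement, move a disk without branch values onto $D_\infty$, and move the sheets over it fiberwise to $X_m\times D_\infty$.

For the second, the branch values occurring during the isotopy fill a polyhedron of dimension at most one. They therefore miss a small disk in $D_\infty$, which we may expand to all of $D_\infty$. Make the sheets over $D_\infty$ constant at each time. Their positions then trace a classical braid. Undo this motion over $D_\infty$, tapering off across a collar of $\partial D_2^2$. The result is a braid isotopy from $B$ to a conjugate of $B'$. ∎

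**Lemma 5.** *A family $F_s$ $(0\le s\le1)$ of closed braids has braid isotopic ends in each of the following cases.*

(a) *It is a linear isotopy.*

(b) *It is obtained from a fixed surface $F$ by pushing across two continuously moving pyramids, whose bases are the parts into which a moving chord cuts a fixed convex polygon.*

(c) *It is obtained from a fixed surface $F$ by pushing across continuously moving tetrahedra $w*abc$ and $v*abw$, the second of which meets $F$ only in $ab$.*

*Proof.* Fix $s_0$ and let $s$ be close to it. Around each branch point $x$ of $F_{s_0}$ choose a small convex neighborhood $C=E\times\Delta$, a product of disks in projective coordinates in which $\theta$ is projection to $\Delta$. Take $\Delta$ so small that $F_{s_0}$ misses $\partial E\times\Delta$.

We claim that $F_s\cap C$ is an unknotted disk. In case (a), or if $x$ is an apex, it is a cone from a vertex, and the claim is local flatness. Otherwise $x\in F$, and $F\cap C$ is an unknotted disk. A pyramid $Y$ either misses $C$ or, at time $s_0$, has $x$ on the boundary of its base. In the latter case $Y\cap C$ is a cone from $x$ at time $s_0$. At time $s$ it is again a cone, except that one edge may be beveled if an end of the chord passes a corner. So $Y\cap C$ is a convex 3-cell bounded by three disks, which lie in the base of $Y$, in its side, and in $\partial C$. A cellular move across such a cell does not change the homeomorphism type of the ball pair. This proves the claim.

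Outside these neighborhoods $F_{s_0}$ is locally a graph over $S^2$. Since $F_s$ is close to it and has the same degree, $F_s$ is a nearby graph there. A fiberwise isotopy preserving each $C$ thus makes the two braids agree outside the interiors of the sets $C$.

Now identify $C$, as a PL disk bundle, with a convex bidisk centered at $0$. Let $D$ be either of the two unknotted disks in it, and let $D_0=0*\partial D$. By unknottedness, some homeomorphism of $C$ fixing $\partial C$ takes $D_0$ to $D$. Its Alexander isotopy moves $D_0$ through the disks $(D_0\setminus tC)\cup tD$, all of which are branched coverings of $\Delta$. Both disks are therefore braid isotopic to $D_0$. Hence the braid isotopy class of $F_s$ is locally constant. ∎

**Lemma 6.** *Let $F$ be a closed braid of degree $m$, and let $x\in F$ lie in a page without branch points. Suppose $q\in\ell$ and $[x,q]\cap F=\{x\}$. Then $[x,q]$ has a neighborhood $N$ with the following property. If a closed braid $F'$ of degree $m+1$ is homeomorphic to $F$ and agrees with it outside $N$, then it has the Markov class of $F$.*

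*Proof.* View the segment as an arc in $H$ running out to the boundary. Choose a thin neighborhood $E$ of this arc, a neighborhood $E'\subset E$ of its end $q$, and a small disk $\Delta$ around $\theta(x)$. We may arrange that $F$ misses $E'\times S^2$, is unbranched over $\Delta$, and meets $E\times\Delta$ in a single sheet lying in the interior of $E$. Let $N$ be the interior of the closure in $R^4$ of $(E\times\Delta)\cup(E'\times S^2)$.

Outside $\Delta$, the braid $F'$ consists of $F$ and one more sheet, lying in $E'$. By fiberwise isotopies make this sheet constant, and make $F$ constant over a disk slightly larger than $\Delta$. Then $F'\cap(E\times\Delta)$ is a 2-dimensional braid of degree two. It has two branch points by the Riemann–Hurwitz formula, so it is $B^*$.

Place $D_\infty$ next to $\Delta$. Move the fiber so that the points of $F$ over $\Delta$ become $X_m$, the new sheet becomes $z_{m+1}$, and the arc becomes the segment from $z_m$ through $z_{m+1}$ to the boundary. Now $F$ and $F'$ are the closures of a braid and its stabilization. ∎

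## 4. Proofs of Lemmas 1–3

### Existence of sawteeth

**Lemma 7.** *Let $A$ be a convex polygon, $P_1,\dots,P_n$ planes skew to $\ell$, and $J\subset\ell$ an open interval. Then $A$ can be cut into convex polygons $\sigma$ with the following property. There is an open convex set $U$ meeting $J$ such that no segment $(y,u]$ with $y\in\sigma$ and $u\in U$ meets any $P_i$.*

*Proof.* Fix $q_0<\dots<q_{n+1}$ in $J$. In the 2-dimensional quotient $R^4/P_i$, the axis becomes a line missing the origin. The lines through the origin and the images of the $q_k$ divide this quotient into open sectors. For $1\le k\le n+1$, let $V_{ik}$ be the sector containing the image of $(q_{k-1},q_k)$.

Cut $A$ along the preimages of all these lines, for all $i$. The image of a piece $\sigma$ in $R^4/P_i$ meets at most one open sector. There are $n$ values of $i$ and $n+1$ values of $k$, so for some $k$ this image misses the opposite sector $-V_{ik}$ for every $i$. Let $U$ consist of the points whose image lies in $V_{ik}$ for every $i$. If $(y,u]$ met $P_i$, the image of $y$ would lie in $-V_{ik}$. ∎

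*Proof of Lemma 1.* Tile the negative part in $P$ by convex polygons, and apply Lemma 7 to each, using the planes of all triangles of $F$. For each resulting piece choose $q\in U\cap J$, with all these points distinct, and put the apex just beyond $q$. This gives a sawtooth. For (1), do the same on the complement of the given base.

For (2), let $P'$ be the plane of the given bases. In $R^4/P'$ the given pyramids lie on finitely many rays from the origin, each meeting the image of $\ell$. The quotient is covered by the closed sectors between consecutive rays and two closed half-planes bounded by the lines of the outermost rays. Each of these regions is convex, and its interior misses the rays and meets the image of $\ell$.

Begin with polygons each of which lies in the preimage $W$ of one region, and take $J\subset\operatorname{int}W$. Then each tooth lies in $\operatorname{int}W$ apart from its base, so it avoids the given pyramids. ∎

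### Independence of choices

*Proof of Lemma 2.* We define $\Phi(F)=\Phi(F_S)$ by induction on $h(F)$, and must show that the choice of $S$ does not matter. Invariance under pushing across a single tooth then follows from Lemma 1(1).

*The case $h(F)=1$.* Here $F_S$ is a closed braid. Any two teeth $(\sigma,q)$ contain a common one, with apex just beyond $q$, and sliding an apex straight to that position is a linear isotopy through closed braids. So, by Lemma 5(a), the class of $F_S$ depends only on the pairs $(\sigma,q)$. It is also unchanged when the points $q$ move slightly. The main point is the following.

> $(*)$ Let a chord cut the base of a tooth $(\sigma,q)$ of $S$ into $\sigma_1$ and $\sigma_2$. Let $(\sigma_2,q')$ be a tooth, where $q'$ lies on no tooth of $S$. Then replacing $(\sigma,q)$ by $(\sigma_1,q)$ and $(\sigma_2,q')$ preserves the Markov class.

Grant this for the moment. Taking $q'$ near $q$, we can cut any base along any chord. Applying $(*)$ twice, we can exchange a tooth $(\sigma,q)$ for a tooth $(\sigma,q')$, since both can be replaced by the pair $(\sigma_1,q),(\sigma_2,q')$. Given two sawteeth, cut both along all lines containing a side of a base of either. They now have the same bases. Make all their points $q$ distinct and exchange the teeth one at a time. This settles the case $h=1$.

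To prove $(*)$, push across the other teeth first. Put the apex $v$ of $(\sigma,q)$ just beyond $q$ as seen from an interior point of $\sigma_1$, so that $v*\sigma_1$ is also a tooth. Let $G$ and $G'$ be the closed braids with the unsplit and the split tooth.

Choose a point $x\in\partial\sigma_2$ off the chord and interior to a side of $\sigma$, whose page contains no branch point of $G$. Bend that side slightly outward at $x$ within the plane of $\sigma$, carrying along the vertices that lie on it. This changes $G$ and $G'$ by small linear isotopies. We may thus assume that $x$ is a corner of $\sigma$.

Slide both ends of the chord along $\partial\sigma$ toward $x$, until $\sigma_2$ has shrunk to a tiny triangle $xm_1m_2$. Keep the apex $v$ over $\sigma_1$, and keep the other apex just beyond $q'$ as seen from the centroid of $\sigma_2$. By Lemma 5(b), this changes $G'$ by a braid isotopy.

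Now $G'$ has the positive face $m_2m_1v$. Push it across the tetrahedron with apex $v'\in(x,v)$ close to $x$; this tetrahedron is free because it lies in $v*\sigma_2$ and meets the plane of $\sigma$ only in the chord. Two of the new faces are parts of faces of $G$. The third, $m_2m_1v'$, is positive because both $m_2m_1v$ and $m_2m_1x$ are, the latter being $\sigma_2$ with reversed orientation. So this push is a braid isotopy too.

The resulting braid agrees with $G$ outside $v'*\sigma_2$ and the tooth $(\sigma_2,q')$. These lie as close as we like to the segment $[x,q']$, which meets $G$ only in $x$. The degree is one more than that of $G$, so Lemma 6 proves $(*)$.

*The case $h(F)\ge2$.* Suppose $S$ and $T$ are sawteeth over different planes, and the teeth of $T$ avoid those of $S$. Then each remains a sawtooth after pushing across the other. By induction,
$$\Phi(F_S)=\Phi\big((F_S)_T\big)=\Phi\big((F_T)_S\big)=\Phi(F_T).$$
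By Lemma 1(2), any two sawteeth over one plane are both avoided by a sawtooth over a second plane, so they give the same class. For any two negative planes, the same lemma provides one pair $S,T$ as above. Hence all sawteeth give the same class. ∎

### Invariance under isotopy

First, **$\Phi$ is locally constant on the generic embeddings of a triangulated surface.** Indeed, turn one such embedding into a closed braid by successive teeth, each based in a single triangle. For a nearby embedding, transfer the bases by barycentric coordinates and keep the apexes. By openness these pyramids are still successive teeth. The resulting closed braids differ by a linear isotopy through closed braids, so Lemma 5(a) applies.

**Lemma 8.** *Let $A=abc$ be a positive triangle in a generic surface $F$. Let $U$ be an open convex set meeting $\ell$ such that $u*A$ is a free pyramid for all $u\in U$. If $w\in U$ satisfies*
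$$[abw]<0,\qquad [bcw]>0,\qquad [caw]>0,$$
*then pushing across $w*A$ does not change $\Phi$.*

*Proof.* The admissible points $w$ form a convex set, so by local constancy it suffices to treat one of them. Fix $q\in U\cap\ell$. For small $\varepsilon>0$, the point $q+\varepsilon(\pi a+\pi b-\pi c)$ is admissible.

By Lemma 1(2), we can turn $F$ into a closed braid using teeth that avoid $q*A$. After shrinking $U$ about $q$, they avoid every $u*A$, and so they are also teeth of the pushed surface. By Lemma 2 we may therefore assume that $F$ is a closed braid.

Choose $x\in\operatorname{int}A$ in a page without branch points, and let $N$ be the neighborhood of $[x,q]$ given by Lemma 6. Choose $q'\ne q$ in $U\cap\ell$, and shrink $A=A_0$ homothetically toward $x$ through triangles $A_s=a_sb_sc_s$. Take $q'$ so close to $q$, and $A_1$ so small, that $q*A_1$ and $q'*A_1$ lie in $N$. Put
$$w_s=q+\varepsilon(\pi a_s+\pi b_s-\pi c_s),$$
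and let $v_s$ lie just beyond $q'$ as seen from the centroid of $a_sb_sw_s$.

Push $F$ across $w_s*A_s$, which misses $\ell$. The only negative triangle of the result is $a_sb_sw_s$. For small $\varepsilon$, the points $v_s$ and $w_s$ lie in $U$ and in different hyperplanes through $A$. Hence $v_s*a_sb_sw_s$ meets $F$ only in $a_sb_s$ and meets $w_s*A_s$ only in its base, so it is a tooth. Pushing across it gives a closed braid $F_s$ of degree one more than $F$.

By Lemma 2, the class of $F_0$ is the value of $\Phi$ after pushing $F$ across $w_0*A$. By Lemma 5(c), this is the class of $F_1$. By Lemma 6, it is the class of $F$. ∎

*Proof of Lemma 3.* The determinants of different triangles are distinct irreducible polynomials in the coordinates of the vertices. By general position, we may assume that the isotopy passes through only finitely many nongeneric embeddings, and that each is a *wall point*. This means that exactly one triangle $A=abc$ is degenerate, and $\pi a,\pi b,\pi c$ are pairwise independent.

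Near a wall point the generic embeddings form two connected sets, distinguished by the sign of $A$, and $\Phi$ is constant on each. We must show that the two values agree. After cyclic relabeling, $\pi c=\alpha\pi a+\beta\pi b$ with $\alpha\beta>0$. At the wall point, for every $w$,
$$[bcw]=-\alpha[abw],\qquad [caw]=-\beta[abw].$$

*Case 1: $\alpha,\beta<0$.* Choose $w$ near the centroid of $A$ with $[abw]>0$. For all embeddings near the wall point, $w*A$ is free and pushing across it gives three positive triangles. The pushed surfaces are therefore generic and have a common value of $\Phi$. On the side where $A$ is negative, the pyramid is a tooth. On the side where $A$ is positive, the push is a linear isotopy through generic surfaces. Both sides thus have this common value.

*Case 2: $\alpha,\beta>0$.* We first reduce to the situation in which $q*A$ is a free pyramid for some $q\in\ell$. Apply Lemma 7 to $A$, the planes of the other triangles, and an interval $J$ missing the plane of $A$. Subdivide the surface so that the resulting pieces are subcomplexes. Consider a small ball of embeddings of this subdivision, centered at the wall point. In this ball only triangles in $A$ can degenerate, and by openness each of them is the base of a free pyramid with apex on $\ell$. Join the two sides by a path in general position within the ball. It suffices to treat the wall points on this path, so the reduction is complete.

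By openness there is now an open convex neighborhood $U$ of $q$ such that $u*A$ is free for all $u\in U$ and all embeddings near the wall point. Choose $w\in U$ with $[abw]<0$, so that $[bcw]$ and $[caw]$ are positive. Again the surfaces pushed across $w*A$ are generic and have a common value of $\Phi$. By Lemma 8, this is the value on the side where $A$ is positive.

On the side where $A$ is negative, move $w$ in a straight line to the apex $v\in U$ of a tooth over $A$. The triangles $bcw$ and $caw$ stay positive, and $abw$ changes sign once. At that moment $\pi w=\lambda\pi a+\mu\pi b$, and
$$\lambda[abc]=[bcw]>0,\qquad \mu[abc]=[caw]>0.$$
Thus $\lambda,\mu<0$, and we are crossing a wall point of Case 1. So $\Phi$ does not change as $w$ moves to $v$, and by Lemma 2 it equals the value on the negative side. ∎

It remains to check that stabilizing $B$ preserves the isotopy type of its closure. After a fiberwise isotopy, the arc from $z_m$ through $z_{m+1}$ to $\partial D_1^2$ becomes a straight segment $[x,q]$ in a page over $D_\infty$, with $x$ interior to a triangle of $\widehat B$. On a small triangle around $x$, perform the two pushes that define $F_1$ in Lemma 8. They preserve the ambient isotopy type, and the proof of Lemma 6 identifies the result with the closure of the stabilization of $B$. This completes the proof of Theorem 2.
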